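# Primordial black holes from a sinflaton waterfall in Volkov–Akulov–Starobinsky supergravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that Volkov–Akulov–Starobinsky supergravity can produce primordial black hole (PBH) dark matter without an inflection point, with no new fields and no change of the no-scale Kähler potential. One high power in the superpotential stops the inflaton on its plateau. A mass sum rule then turns the sinflaton into a waterfall field. The resulting peak of the curvature spectrum scales as the inverse square of a small CP-violating phase, so its height needs no cancellation between parameters. For large polynomial degree the dynamics reduces to a one-parameter problem, in which we prove that the required peak height and number of e-folds are attained together. The model accommodates PBH masses of $10^{18}$–$10^{22}$ g at the tilt $n_s=0.974$ favoured by ACT, and predicts $r\simeq3(1-n_s)^2$ with negligible running. One more term can make the running positive. The potential is non-negative everywhere, and the gravitino mass is independent of the inflationary scale.

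## 1 Introduction

A chiral superfield obeying $S^2=0$ describes the Volkov–Akulov goldstino [1]. Its scalar component is a fermion bilinear divided by the auxiliary field $F^S$, so the constraint makes sense only where $F^S\neq0$. Antoniadis, Dudas, Ferrara and Sagnotti coupled such a field to a no-scale inflaton multiplet $T$ and obtained Starobinsky inflation [2]. A version of this Volkov–Akulov–Starobinsky (VAS) supergravity with $F^S\neq0$ in the vacuum was given in Ref. [3].

Aldabergenov and Ketov [4] showed that the theory can also produce PBH dark matter (DM). Their quartic superpotentials create a near-inflection point and a stage of ultra-slow-roll (USR). Their examples have $n_s=0.9616$ and $0.9636$, one coefficient specified to ten digits, and a gravitino mass above $10^{13}$ GeV.

Since then the ACT collaboration has reported $n_s=0.9743\pm0.0034$ and a running $\alpha_s=0.0062\pm0.0052$, in combination with Planck and other data [5]. The tilts of Ref. [4] are more than $3\sigma$ lower. Inflection-point models also tend to give negative running [6,7]. Single-field potentials with PBH-DM at the ACT tilt have been found numerically [8], but they still need a calibrated feature. In single-field models the peak height typically changes by order one when a parameter changes by one part in $10^2$–$10^8$ [9].

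Hybrid inflation offers a less sensitive mechanism [10]. The closest work to ours is by Braglia, Linde, Kallosh and Finelli [11], who control the peak with a tiny linear term for the waterfall field. It builds on the observation that uplifting a plateau raises $n_s$ along the curve $r=3(1-n_s)^2$ [12,13]. We use both ideas. In Ref. [11], however, the waterfall field belongs to a second chiral multiplet, and the Kähler potential is adapted to the desired scalar potential. Other two-stage supergravity models use higher-derivative couplings [14] or the field-space curvature [15] to enhance the spectrum.

In this paper we show that VAS supergravity already contains a hybrid mechanism. The waterfall field is the sinflaton, its tachyonic mass follows from holomorphy, and the linear term is a CP phase. This removes the three limitations of Ref. [4] together, at the price of one term of high degree $n$ in the superpotential.

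Our treatment is analytic. We work at leading order in $1/n$ and in the CP phase, using linear perturbation theory and the $\delta N$ formula. Within that approximation the existence of a solution is proved. Parameter values that are only estimates are marked as such.

Section 2 defines the model and its vacuum. Section 3 derives the background and the spectrum. Section 4 contains the existence theorem and the application to DM. The inequalities behind the theorem are proved in the Appendix. We use units with $M_{\rm Pl}=1$.

## 2 Setup

As in Ref. [4], we take

$$K=-3\ln(T+\bar T-S\bar S),\qquad W=f(T)+S\,g(T),\tag{1}$$

and write $T=\phi+i\tau=e^{y+i\vartheta}$. The scalar sector is

$$\mathcal L=-\frac{3}{4\phi^2}\,\partial T\,\partial\bar T-V,\qquad V=\frac{|g|^2+2\phi|f_T|^2-6\,{\rm Re}(f_T\bar f)}{12\phi^2},\tag{2}$$

and $F^S$ is proportional to $\bar g$.

### 2.1 A sum rule

Suppose that $f$ is negligible. Then $\ln V$ is a harmonic function minus $2\ln\phi$. The field-space Laplacian is $\nabla^2=\frac23\phi^2(\partial_\phi^2+\partial_\tau^2)$, so $\nabla^2\ln V=4/3$ wherever $g\neq0$. At a stationary point with $V=3H^2>0$, the two canonical masses therefore obey

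$$m_1^2+m_2^2=4H^2 .\tag{3}$$

Relations of this type are familiar from models with a stabilizer field [16]. On a plateau the inflaton is light, and the sinflaton is stable with mass $2H$. If the inflaton comes to rest with a mass above $2H$, the sinflaton must be tachyonic.

### 2.2 Plateau, wall and vacuum

Our model is

$$g=A\,T\,h(T),\qquad h=1-cT+\frac cn\,e^{i\theta}T^n,\qquad f=\mu\Big(1-\frac{3T}{2\phi_1}\Big),\tag{4}$$

with $n\gg1$, $c=O(1/n)$, $0<\theta\ll1$ and $\mu\ll A$. The first two terms of $g$ give the original superpotential of Ref. [2] after the Kähler transformation $T\to1/T$. The modulus of the third coefficient is a convention, fixed by rescaling $T$. With $V_0=A^2/12$ we obtain

$$V=V_0\frac{|h|^2}{\cos^2\vartheta}+\frac{3\mu^2(\phi_1-\phi)}{4\phi_1^2\phi^2}.\tag{5}$$

**Saddle point.** Set $\mu=\theta=0$. On the real axis $V$ has a Starobinsky plateau for $T<1$ and a steep wall for $T>1$. Its minimum along the axis is at $T=1$, where $h=h_s=1-c+c/n$ and $V=V_s=V_0h_s^2$. Differentiating twice and using Eq. (3) gives

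$$\frac{m_y^2}{H^2}=\frac{4c(n-1)}{h_s}\equiv3p,\qquad\frac{m_\vartheta^2}{H^2}=4-3p\equiv-\lambda(\lambda+3).\tag{6}$$

We take $0<\lambda\le1$, that is, $4/3<p\le8/3$. The point is then a saddle, and $\lambda$ is the growth rate of the sinflaton per e-fold.

**Vacuum.** The zeros of $h$ are simple and lie near the circle $|T|^n=n/c$, where $n\vartheta+\theta$ is close to an odd multiple of $\pi$. Let $T_0$ be the zero with $n\vartheta+\theta\simeq\pi$. For $\theta=0$, it and its conjugate have the largest real part. A small $\theta>0$ moves it by about $-i\theta T_0/n$, which breaks the tie in its favour.

With $a=9\mu^2/\phi_1^2$, we have $12\phi^2V=|g|^2+a(\phi_1-\phi)$. For small $a$, the minima of this function lie near the zeros $T_j$ of $g$ and have the values $a(\phi_1-{\rm Re}\,T_j)+O(a^2)$. The lowest one is near $T_0$, and we choose $\phi_1={\rm Re}\,T_0+O(a)$ to make it vanish. Then $V\ge0$ on the whole half-plane, and the vacuum is a global Minkowski minimum. Stationarity gives

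$$\bar g\,g_T=\frac a2,\tag{7}$$

so $F^S\neq0$, as the nilpotency constraint requires.

The gravitino mass is $m_{3/2}\simeq\frac12\mu(2\phi_1)^{-3/2}$ and can be arbitrarily small. For $m_{3/2}\lesssim10^{10}$ GeV, the last term of Eq. (5) is negligible during observable inflation, and we drop it below.

There is one qualification. During inflation $|F^S|\simeq\sqrt3H$, whereas Eq. (7) gives $|F^S|\sim m_{3/2}^2/m_T$ in the vacuum, where $m_T$ is the mass of $T$. The nilpotent description thus has a low cutoff after inflation. Reheating would have to be studied in a completion of the $S$ sector.

## 3 Inflation and the sinflaton waterfall

Primes denote derivatives with respect to the e-fold number $N$.

**Slow-roll stage.** On the plateau the $T^n$ term is negligible, and the canonical inflaton is $\sqrt{3/2}\,y$. To leading order, $y'=\frac43cT\equiv1/\mathcal N$ and $\mathcal N'=-1$. At the CMB pivot scale,

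$$n_s=1-\frac2{\mathcal N_*},\qquad r=\frac{12}{\mathcal N_*^2},\qquad\alpha_s=-\frac2{\mathcal N_*^2},\qquad A_s=\frac{H^2\mathcal N_*^2}{6\pi^2}.\tag{8}$$

The inflaton reaches the wall at $\mathcal N=N_c\equiv3/(4c)\simeq n/p$, well before the plateau would have ended. Hence $\mathcal N_*$ exceeds the number of e-folds before the wall by $N_c$, which raises $n_s$. The slow-roll spectrum just before the wall is

$$P_0=\frac{H^2N_c^2}{6\pi^2}=A_s\Big(\frac{N_c}{\mathcal N_*}\Big)^2 .$$

**Reduced equations.** Define $w=u+i\psi$ by $e^w=e^{i\theta}T^n$. Expanding Eq. (5) at fixed $p$ gives $V=V_s[1+U/(2n^2)]$, where

$$U=3p\,(e^u\cos\psi-u-1)+2(\psi-\theta)^2 .\tag{9}$$

Up to relative corrections $O(1/n)$, the Hubble rate is constant and

$$u''+3u'=3p\,(1-e^u\cos\psi),\qquad\psi''+3\psi'=3p\,e^u\sin\psi-4(\psi-\theta).\tag{10}$$

The energy $E=\frac12|w'|^2+U$ obeys $E'=-3|w'|^2$. The plateau solution has $u-pN\to0$ and $\psi\to\theta$ as $N\to-\infty$, which fixes the origin of $N$.

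**Linear stage.** While $\psi$ is small, Eq. (10) becomes, with $z=e^u$,

$$u''+3u'=3p(1-z),\tag{11}$$

$$\psi''+3\psi'+(4-3pz)\psi=4\theta .\tag{12}$$

The inflaton settles at the saddle, with $z-1=O(e^{-3N/2})$. The sinflaton then grows as

$$\psi\simeq\gamma(\lambda)\,\theta\,e^{\lambda N}.\tag{13}$$

Appendix A shows that $\gamma>0$ for all $0<\lambda\le1$. The phase $\theta$ therefore always pushes the field towards $T_0$.

**End of inflation.** After the transients have decayed, the field follows the unstable trajectory of the saddle. Normalize this solution of Eq. (10) at $\theta=0$ by $\psi e^{-\lambda N}\to1$ as $N\to-\infty$. Let $N_x(\lambda)$ be the time at which it reaches $E=-n^2$, where half of the energy density has been lost. Inflation ends at

$$N_{\rm end}=\frac1\lambda\ln\frac1{\gamma\theta}+N_x .\tag{14}$$

The expansion (9) fails when $e^u\sim n^2$. By then the time scale of the motion is $1/n$ e-folds, so this affects $N_{\rm end}$ by only a fraction of an e-fold.

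In the full potential, $V\ge V_s$ on the rays $\psi=0$ and $\psi=2\pi$, because there $|h|\ge1-c|T|+c|T|^n/n\ge h_s$. The field is thus trapped between these rays and ends in the vacuum near $T_0$.

**Perturbations.** Measure $k$ in units of $aH$ at $N=0$, and put $\kappa=ke^{-N}$ and $\nu=\lambda+\frac32$, so that $\nu^2=3p-\frac74$. Mixing with the metric is suppressed by $1/n^2$. The rescaled fluctuation $e^{3N/2}\delta\psi_k$ obeys

$$\eta''+\big(\kappa^2+\tfrac74-3pz\big)\eta=0 .\tag{15}$$

Let $\eta_k$ be the real solution with $\eta_ke^{\nu N}\to1$ as $N\to+\infty$. At early times it oscillates as $B_k\kappa^{-1/2}\cos(\kappa+\text{const})$.

The Bunch–Davies solution starts as $e^{i\kappa}/\sqrt{2\kappa}$ and ends as $\mathcal A_ke^{\nu N}$. Its Wronskian with $\eta_k$ is conserved, which gives $2\nu|\mathcal A_k|=B_k/\sqrt2$. The canonical sinflaton is $\sqrt{3/2}\,\psi/n$, so its late-time spectrum is

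$$P_{\delta\psi}=p^2P_0\,G(k)\,e^{2\lambda N},\qquad G(k)=\frac{k^3B_k^2}{4\nu^2}.\tag{16}$$

A long-wavelength fluctuation changes the coefficient in Eq. (13) and hence the time (14). The $\delta N$ formula [17] gives

$$\zeta=-\frac1\lambda\ln\Big(1+\frac{\delta\psi}{\psi}\Big).\tag{17}$$

To first order, the sinflaton adds to the usual inflaton spectrum the term

$$\boxed{\;P_\zeta(k)=\frac{p^2P_0}{\lambda^2\gamma^2\theta^2}\,G(k)\;}\tag{18}$$

The quantities $p$, $\gamma$ and $G$ depend only on $\lambda$. The peak has a fixed shape, and $\theta$ sets its height.

Appendix B shows that $G=O(k^2)$ at small $k$, so this term is negligible on CMB scales. At large $k$ we may put $z=1$ in Eq. (15), with a relative error of order $\int|1-z|\min(1,1/\kappa)\,dN=O(1/k)$. Then $\eta_k=\Gamma(\nu+1)(2/k)^\nu J_\nu(\kappa)$ and

$$G\simeq C_\nu k^{-2\lambda},\qquad C_\nu=2^{2\nu-1}\Gamma(\nu)^2/\pi .\tag{19}$$

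During the transition $\langle\delta\psi^2\rangle\sim p^2P_0\sim10^{-9}$, so the back-reaction of the fluctuations is negligible there.

## 4 PBH and DM in our model

Let $G_{\max}$ and $P_{\max}$ be the maxima of $G$ and of Eq. (18). We define the peak position $k_p$ by taking $\ln k_p$ to be the mean of $\ln k$ with weight $(G-0.9\,G_{\max})_+\,d\ln k$. This makes $k_p$ continuous in $\lambda$.

Let $\Delta N_2=N_{\rm end}-\ln k_p$ be the number of e-folds after the peak scale leaves the horizon. Eliminating $\gamma\theta$ between Eqs. (14) and (18) gives

$$\Delta N_2=\frac1{2\lambda}\Big[\Lambda-\ln\frac{p^2G_{\max}k_p^{2\lambda}}{\lambda^2}\Big]+N_x,\qquad\Lambda=\ln\frac{P_{\max}}{P_0}.\tag{20}$$

Any small peak height can be obtained by choosing $\theta$. What must be shown is that a height sufficient for DM is compatible with the right duration.

**Theorem.** *The function (20) is continuous for $\frac1{10}\le\lambda\le1$, and*

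$$\Delta N_2\big|_{\lambda=1/10}\ge5(\Lambda-11),\qquad\Delta N_2\big|_{\lambda=1}\le\tfrac12\Lambda+10 .\tag{21}$$

*Hence for every $\Lambda\in[15,20]$ there is a $\lambda\in[\frac1{10},1]$ with $\Delta N_2=20$. The same holds if $\Lambda$ is a continuous function of $\lambda$ with values in $[15,20]$.*

*Proof.* Appendices B and C establish continuity and the following bounds:

| $\lambda$ | $\ln(p^2/\lambda^2)$ | $G_{\max}k_p^{2\lambda}$ | $N_x$ |
|---|---|---|---|
| $1/10$ | $\le5.34$ | $\le8.1$ | $\ge-17.5$ |
| $1$ | $\ge1.96$ | $\ge7.8\times10^{-7}$ | $\le3.8$ |

Substitution in Eq. (20) gives $\Delta N_2\ge5\Lambda-54.7$ in the first case and $\Delta N_2\le\Lambda/2+9.9$ in the second. The intermediate value theorem completes the proof. ∎

**PBH mass.** We use the relation $M_{\rm PBH}\simeq10^{20}\,(7\times10^{12}\,{\rm Mpc}^{-1}/k)^2$ g of Refs. [4,18], where $k$ is now in physical units. For masses of $10^{18}$–$10^{22}$ g, the peak scale leaves the horizon $\Delta N_1=34.9$–$30.3$ e-folds after the pivot $0.05\,{\rm Mpc}^{-1}$. With $\Delta N_2=20$, the total is $54.9$–$50.3$.

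For $H\simeq10^{13}$ GeV and matter-like reheating, entropy conservation requires a total of about $55.2-\frac13\ln(2\times10^{15}\,{\rm GeV}/T_{\rm reh})$. Every mass in the range thus corresponds to an allowed temperature $T_{\rm reh}\gtrsim10^9$ GeV. The PBH form later, during radiation domination.

**PBH abundance.** The height needed for all of DM depends on the collapse criterion. The Press–Schechter formulae of Ref. [4] require $P_{\max}\simeq0.04$ for a broad peak. The compaction criterion of Ref. [8] gives $(3$–$9)\times10^{-3}$.

The tilt fixes $\mathcal N_*$ and the mass fixes $\Delta N_1$. Then

$$N_c=\mathcal N_*-\Delta N_1+\ln k_p,\qquad\Lambda=\ln\frac{P_{\max}}{A_s}+2\ln\frac{\mathcal N_*}{N_c}.\tag{22}$$

Here $\ln k_p$ is a number of order one, whose effect on $\Lambda$ is small. For $0.965\le n_s\le0.98$ and the masses above, $15\le\Lambda\le20$ holds for $3.5\times10^{-3}\lesssim P_{\max}\lesssim0.15$. The theorem therefore applies with either criterion.

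Given $\lambda$, the parameters are $c=3/(4N_c)$ and $n=pN_c$, with $A=6H$ from Eq. (8) and $\theta$ from Eq. (18). Rounding $n$ to an integer at fixed $p$ changes $n_s$ by about $10^{-4}$.

**An example.** For $n_s=0.974$ and $A_s=2.1\times10^{-9}$, Eq. (8) gives

$$r\simeq0.002,\qquad\alpha_s\simeq-3\times10^{-4},\qquad H\simeq1.1\times10^{13}\ {\rm GeV}.\tag{23}$$

These values do not depend on the constants of the reduced problem.

We have bounded those constants but not computed them, so the Lagrangian parameters can only be estimated. Take $M_{\rm PBH}=10^{20}$ g and $P_{\max}=0.04$. Approximate $G_{\max}k_p^{2\lambda}$ by $C_\nu$, neglect $N_x$ and $\ln k_p$, and use $\gamma\sim2/(\nu\lambda)$ from Eq. (A.3). This gives

$$\lambda\approx0.35,\qquad n\approx76,\qquad c\approx0.017,\qquad A\approx2.7\times10^{-5},\qquad\theta\sim3\times10^{-4}.$$

An error of two e-folds in Eq. (20) would change $\lambda$ by about 10%.

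**Sensitivity.** Equation (18) gives

$$\frac{\partial\ln P_{\max}}{\partial\ln\theta}=-2,\qquad\frac{\partial\ln P_{\max}}{\partial\ln A}=2 .\tag{24}$$

The dependence on $c$ enters through $P_0\propto c^{-2}$ and through fixed functions of $p$. None of these derivatives grows with the enhancement $P_{\max}/P_0$. The smallness of $\theta$ is technically natural, because $\theta=0$ restores the symmetry $T\to\bar T$.

The abundance still depends exponentially on $P_{\max}$, and the mass depends exponentially on $\Delta N_2$. So $\theta$ and $c$ must be chosen to a few percent.

**Positive running.** The reduced equations involve the plateau only through its slope at the wall. We may therefore replace $1-cT$ by $1-cT+dT^2$, and the coefficient $c/n$ by $(c-2d)/n$. With $X=2dT/c$ and $\beta=2c^2/(3d)$, slow roll gives $y'=\beta X(1-X)$ and $X'=Xy'$. To leading order,

$$n_s=1-2\beta X(1-2X),\qquad\alpha_s=2\beta^2X^2(1-X)(4X-1),\qquad r=12y'^2 .\tag{25}$$

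For $\beta=0.11$ and $X_*=1/3$ we find $n_s\simeq0.975$, $\alpha_s\simeq+6\times10^{-4}$ and $r\simeq0.007$.

The trajectory is $\beta N=\ln[X/(1-X)]-1/X+{\rm const}$. A wall placed 33 e-folds after the pivot is at $X\simeq0.77$, where $N_c=1/y'\simeq52$ and $P_0\simeq1.6A_s$. For $P_{\max}=0.04$ this gives $\Lambda\simeq16$, so the theorem still applies. PBH-DM in VAS supergravity thus does not require negative running.

**Non-Gaussianity and gravitational waves.** Equation (17) has the logarithmic form known from hilltop models [19], with $f_{NL}=5\lambda/6\approx0.3$. It lowers the required $P_{\max}$ somewhat, which is absorbed in $\theta$.

A domain wall forms only where $\delta\psi<-\psi$. Estimating $\langle\zeta^2\rangle\approx P_{\max}[1+1/(2\lambda)]$, we find a probability of about $\exp(-1.7/P_{\max})$. This is about $e^{-42}$ for $P_{\max}=0.04$, and far smaller for the lower amplitudes. The collapse fraction needed for DM is about $e^{-32}$.

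The scalar-induced gravitational waves [20] peak at $10^{-3}$–$10^{-1}$ Hz. By Eq. (19), their high-frequency tail has spectral index $-4\lambda$. Measuring it would determine both masses in Eq. (6).

## 5 Conclusion

We have obtained PBH-DM in VAS supergravity by using the sinflaton as a waterfall field. The Kähler potential and the field content are those of Ref. [4]. The results compare as follows.

| | Ref. [4] | This work |
|---|---|---|
| Origin of the peak | near-inflection point | sinflaton waterfall |
| Control of its height | coefficient given to ten digits | $P_{\max}\propto\theta^{-2}$ |
| $n_s$ | $0.9616$, $0.9636$ | $0.965$–$0.98$ |
| $r$ | $0.02$ | $3(1-n_s)^2$ |
| $m_{3/2}$ | $(2$–$7)\times10^{13}$ GeV | free, below about $10^{10}$ GeV |
| Degree of $W$ | 4 | $n+2$, about 80 |

Unlike single-field models fitted to ACT, ours needs no tuned feature, and its running is negligible or can be made positive. Unlike hybrid attractors, it needs no second multiplet and no designed Kähler metric, and its waterfall mass is fixed by the sum rule (3).

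The theorem concerns the leading order in $1/n$ and $\theta$. Precise parameter values and the detailed PBH mass function require a numerical solution of Eqs. (10) and (15). Reheating, the gravitino abundance and the origin of the $T^n$ term remain open.

## Appendix: bounds for the reduced equations

Throughout, $4/3<p\le8/3$. At $\lambda=1/10$ we have $3p=4.31$ and $\nu=1.6$. At $\lambda=1$ we have $3p=8$ and $\nu=2.5$.

### A. The transition

Put $\sigma=u'/p$. Equation (11) gives

$$1-\sigma(N)=3\int_{-\infty}^Ne^{-3(N-s)}z(s)\,ds .\tag{A.1}$$

Thus $\sigma<1$ and $ze^{-pN}$ decreases. It follows that $z\le e^{pN}$ and $1-\sigma\ge3z/(3+p)$.

As long as $z$ has been increasing, Eq. (A.1) also gives $1-\sigma\le z$. So $z$ increases until it reaches 1, which takes a finite time because $u=0$ is a focus. Until then, $u''\le0$ and $z\ge1/(1+e^{-pN})$.

Let $v_j=|u'|$ at the $j$-th zero of $u$. The bound on $\sigma$ gives $v_1\le p^2/(3+p)$. Between two zeros $u'+3u$ is monotonic, so the amplitude reached after the $j$-th zero is at most $v_j/3$. In particular, the first amplitude is below $0.42$.

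For $|u|\le0.42$ the restoring force is at most $10|u|$. The return speed is therefore bounded by that of $u''+3u'+10u=0$, released from rest at the same amplitude. With $\omega^2=31/4$, this speed is the amplitude times

$$\sqrt{10}\,\exp\Big[-\frac3{2\omega}\Big(\pi-\arctan\frac{2\omega}3\Big)\Big]<1.04 .$$

By induction, $v_{j+1}\le0.35\,v_j$ and $|u|\le0.42$ after the first zero.

Define $J_+=3p\int(z-1)_+dN$. Define $J_-=3p\int(1-z)_+dN$, taken over times after the first zero. Integrating Eq. (11) between consecutive zeros gives $J_+=\sum_{j\ge1}v_j$ and $J_-=\sum_{j\ge2}v_j$. Hence

$$J_+\le0.72\quad(\lambda=\tfrac1{10}),\qquad J_+\le1.94,\ \ J_-\le0.68\quad(\lambda=1).\tag{A.2}$$

**Positivity of $\gamma$.** Integrating the derivative of the Wronskian of $e^{3N/2}\psi$ and $\eta_0$, with Eq. (12), gives

$$\gamma=\frac2\nu\int_{-\infty}^\infty e^{3N/2}\eta_0\,dN .\tag{A.3}$$

The function $\Omega^2=\frac74-3pz$ decreases to zero at some $N_0$. It stays negative afterwards, since $3pe^{-0.42}>\frac74$. So $\eta_0>0$ for $N\ge N_0$.

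At any zero $b$ of $\eta_0$, we have $\Omega^2(b-t)\ge\Omega^2(b+t)$ for $t\ge0$. By Sturm comparison, the lobe before $b$ is no longer than the lobe after it, and $|\eta_0(b-t)|\le|\eta_0(b+t)|$ on it. The weight $e^{3N/2}$ is increasing. Equation (A.3) is therefore an alternating series with decreasing terms and a positive first term, so $\gamma>0$.

### B. The spectrum

Write Eq. (15) as $\eta''=(\nu^2-\Delta)\eta$, with $\Delta=\kappa^2+3p(1-z)$. We use two quadratic forms.

The first is $I=\eta^2+\eta'^2/\nu^2$, which obeys $|I'|\le I\,|2\nu^2-\Delta|/\nu$. For $\kappa\le\nu$ we have $|2\nu^2-\Delta|\le2\nu^2-\kappa^2+3p(z-1)_+$, because $3p\le2\nu^2$. Integrating back from $N=\infty$ gives

$$I\le2\exp\Big[-2\nu N-\frac{\kappa^2}{2\nu}+\frac{3p}\nu\int_N^\infty(z-1)_+\,ds\Big].\tag{B.1}$$

The second is $Q=\kappa\eta^2+(\eta'-\eta/2)^2/\kappa$. It tends to $B_k^2$ as $N\to-\infty$ and obeys

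$$|Q'|\le Q\,|3pz-2|/\kappa .\tag{B.2}$$

**Upper bound for all $k$.** At $\kappa=\nu$ we have $Q\le(\nu+\frac12)^2I/\nu$. Use Eq. (B.1) there, and Eq. (B.2) at earlier times with $|3pz-2|\le3p-2+3p(z-1)_+$. The result is

$$k^{2\lambda}G\le\tfrac12\,\nu^{2\nu-3}\big(\nu+\tfrac12\big)^2\exp\Big[-\frac\nu2+\frac{3p-2+J_+}\nu\Big].\tag{B.3}$$

For $\lambda=1/10$ the right side is below $7.24$. Every $k$ contributing to $k_p$ has $G\ge0.9\,G_{\max}$. Hence $G_{\max}k_p^{2\lambda}\le8.1$.

**Upper bound for $k\le1$.** Let $\tilde Q=Q+2\eta^2/\kappa$, which has the same limit as $Q$. Direct differentiation gives $-\tilde Q'\le3pz\,\tilde Q/\sqrt{\kappa^2+2}$. Also $\int_{-\infty}^03pz\,dN\le3$, and at $N=0$ we have $k\tilde Q\le(\nu^2+\frac{13}4)I$. Therefore

$$G\le\frac{\nu^2+13/4}{2\nu^2}\,e^{J_+/\nu+3/\sqrt2}\,k^2 .\tag{B.4}$$

For $\lambda=1$ this gives $G\le14k^2$.

The function $G$ is continuous in $k$ and $\lambda$. By Eqs. (B.3) and (B.4), it tends to zero at both ends, uniformly for $\frac1{10}\le\lambda\le1$. So $G_{\max}$ and $k_p$ are continuous.

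**Lower bound at $\lambda=1$.** The function $j=e^{\nu N}\eta_k$ satisfies

$$j(N)=1-\int_N^\infty\frac{1-e^{-2\nu(s-N)}}{2\nu}\,\Delta(s)\,j(s)\,ds .$$

Replace $\Delta$ by the larger non-negative function $\kappa^2+8(1-z)_+$. By Sturm comparison this lowers $j$, as long as the new solution is positive. The new solution is at most 1.

From $N=0$ to the first zero of $u$, we have $\int8(1-z)\,dN=[u'+3u]\le3\ln2$, since $u''\le0$ and $z(0)\ge\frac12$. For $k=2$ this gives

$$\eta_k(0)\ge1-\frac{k^2}{14}-\frac{3\ln2+J_-}5>0.162 .$$

For $N\le0$ we have $|8z-2|\le2+4e^{pN}$. Equation (B.2) then gives $B_k^2\ge2\eta_k(0)^2e^{-17/11}$, so $G_{\max}\ge G(2)>0.0035$.

By Eq. (B.4), every $k$ contributing to $k_p$ has $k^2\ge0.9\times0.0035/14$. Hence $G_{\max}k_p^2\ge7.8\times10^{-7}$.

### C. The nonlinear stage

Here $\theta=0$, and we follow the unstable trajectory with $\psi e^{-\lambda N}\to1$ as $N\to-\infty$.

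**Finiteness and continuity of $N_x$.** We have $E<0$, while $U\ge0$ at $\psi=0$ and $\psi=2\pi$. Thus $0<\psi<2\pi$. This strip contains no stationary point, since one would need $\cos\psi>0$ and $3p\tan\psi=4\psi$.

The first equation in (10) can be rewritten as

$$u''+3u'+3pu=-E+\tfrac12|w'|^2+2\psi^2 .$$

If $E$ were bounded below, $|w'|^2$ would be integrable, and this identity would make $u$ bounded. The trajectory would then approach a stationary point in the strip, which is impossible. So $E$ decreases strictly to $-\infty$, and $N_x$ is finite and continuous in $\lambda$.

**Lower bound at $\lambda=1/10$.** Put $\xi=e^{\lambda N}$. We claim that, for $\xi\le0.175$,

$$|\psi|\le1.5\,\xi,\qquad|u|\le0.57\,(1.5\,\xi)^2 .$$

Both bounds hold at early times. Assume that they hold up to a given time.

In the equation $u''+3u'+3pu=3p(1+u-e^u\cos\psi)$, the right side is then at most $3p\times0.522\,(1.5\xi)^2$ in modulus. The Green function has $L^1$ norm $\coth(3\pi/4\omega)/(3p)<1.08/(3p)$, where now $\omega^2=3p-\frac94$. So $|u|<0.565\,(1.5\xi)^2$.

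Next, $\psi''+3\psi'-\lambda(\lambda+3)\psi=3p(e^u\sin\psi-\psi)$. The right side is at most $3p\times0.75\,(1.5\xi)^3$ in modulus, and the Green function is positive. Therefore

$$|\psi-\xi|\le\frac{4.31\times0.75\,(1.5\xi)^3}{8\lambda^2+6\lambda}<0.495\,\xi .$$

Both bounds improve strictly, which proves the claim. In this range $|E|<1$, so $N_x\ge10\ln0.175>-17.5$.

**Upper bound at $\lambda=1$.** We follow the trajectory in three steps.

*Step 1: up to $\psi=\pi/2$.* Initially $u\simeq\frac29e^{2N}$ and $\psi\simeq e^N+\frac2{63}e^{3N}$. Put $b(\psi)=\psi-\psi^3/4$. For $0<\psi\le\pi/2$,

$$8\sin\psi-4\psi-b\,(b_\psi+3)\ge\psi^3\Big(\frac5{12}-\frac{29\psi^2}{240}-\frac{\psi^4}{630}\Big)>0 .$$

So $\psi'\ge b(\psi)$ as long as $u\ge0$. Equivalently, $\xi=\psi(1-\psi^2/4)^{-1/2}$ obeys $\xi'\ge\xi$. Then $u''+3u'\le4\psi^2\le4\xi^2$ gives $u\le0.4\,\xi^2$.

In the series of $-\ln\cos\psi$ in $\psi^2$, each coefficient from the third on is at least a quarter of the preceding one. Hence

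$$\frac{-\ln\cos\psi}{\xi^2}\ge\frac12-\frac{\psi^2}{24}+\frac{\psi^4}{720}>0.4 .$$

Thus $e^u\cos\psi<1$, which keeps $u$ and $u'$ positive and closes the argument.

The trajectory reaches $\psi=\pi/2$ by $N=\ln\xi(\pi/2)<0.94$, with $u=u_1\le2.58$. At that point $-E\ge3\int_0^{\pi/2}b\,d\psi>2.559$. Since $U=-8u_1-8+\pi^2/2$ there, we get $\psi'^2\le16u_1+1.02$.

*Step 2: no return.* Put $q=\psi-\pi/2$ and

$$\mathcal E=\tfrac12q'^2+\Phi,\qquad\Phi=-8e^u\sin q+2\pi q+2q^2 .$$

While $0\le q\le\pi$, we have $u'>0$ and $\mathcal E'\le-3q'^2$.

Let $q_1=\frac13\sqrt{16u_1+1.02}<2.2$. In this range $\sin q/q\ge e^{-q^2/4}$. For $0<q\le q_1$ it follows that

$$8e^u\frac{\sin q}q\ge7.5\Big(1+\frac5{16}q_1^2\Big)>2\pi+2q_1 ,$$

so $\Phi<0$. While $\mathcal E>0$ we then have $q'>\sqrt{2\mathcal E}$ and $d\sqrt{2\mathcal E}/dq<-3$. Since $\sqrt{2\mathcal E}\le3q_1$ initially, $\mathcal E$ turns negative before $q=q_1$.

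Because $\Phi\ge0$ at $q=0$ and $q=\pi$, the trajectory stays between these values. Throughout, $\mathcal E\le8u+0.51$.

*Step 3: blow-up.* Let $L=u+\frac13\sin q$ and $s=\sin q$. Using $q'^2\le16u+1.02+16e^us$, we find

$$L''+3L'\ge8+8e^u\Big(s-s^2+\frac13\Big)-\frac{(2\pi+4q)\cos q}3-\frac{16u+1.02}3 .$$

Now $(2\pi+4q)\cos q<7.3$ and $\frac53e^u-\frac{16}3u>-0.88$. So the right side exceeds $e^u+4.3$, and hence $0.7e^L+4$.

Measure time $t$ from the end of Step 1, where $L\ge0$ and $L'>0$. Then $L$ keeps increasing. Put $Z=L'-0.8e^{L/2}$. Since $0.38x^2-2.4x+4>0$ for all $x$, we have $Z'\ge-(3+0.4e^{L/2})Z$. This gives $Z\ge-0.8\,e^{L(0)/2-3t}$, and therefore

$$\big(e^{-L/2}\big)'\le-0.4\,(1-e^{-3t}).$$

So $L$ diverges by $t=2.84$, and $E\to-\infty$ by the same time. Altogether $N_x\le0.94+2.84<3.8$. ∎

## References

[1] D. V. Volkov and V. P. Akulov, Phys. Lett. B 46 (1973) 109; M. Roček, Phys. Rev. Lett. 41 (1978) 451.

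[2] I. Antoniadis, E. Dudas, S. Ferrara and A. Sagnotti, arXiv:1403.3269.

[3] Y. Aldabergenov, *Volkov–Akulov–Starobinsky supergravity revisited*, arXiv:2001.06617.

[4] Y. Aldabergenov and S. V. Ketov, *Primordial black holes from Volkov–Akulov–Starobinsky supergravity*, arXiv:2301.12750.

[5] T. Louis et al. (ACT), arXiv:2503.14452; E. Calabrese et al. (ACT), arXiv:2503.14454.

[6] D. Frolovsky and S. V. Ketov, arXiv:2505.17514.

[7] M. A. Sabogal, A. J. Iovino and S. Vagnozzi, arXiv:2606.31362.

[8] Z.-Y. Peng, Q.-Y. Lan, Z.-H. Wang, G. Ye, J. Zhang and Y.-S. Piao, arXiv:2612.03968.

[9] P. S. Cole, A. D. Gow, C. T. Byrnes and S. P. Patil, arXiv:2304.01997.

[10] J. García-Bellido, A. Linde and D. Wands, arXiv:astro-ph/9605094; I. Stamou, arXiv:2404.14321.

[11] M. Braglia, A. Linde, R. Kallosh and F. Finelli, arXiv:2211.14262.

[12] R. Kallosh and A. Linde, *Hybrid cosmological attractors*, arXiv:2204.02425.

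[13] R. Kallosh, A. Linde and Y. Yamada, arXiv:2608.12819.

[14] Y. Aldabergenov, A. Addazi and S. V. Ketov, arXiv:2006.16641.

[15] R. Kallosh and A. Linde, *Dilaton-axion inflation with PBHs and GWs*, arXiv:2203.10437.

[16] R. Kallosh, A. Linde and T. Rube, arXiv:1011.5945.

[17] M. Sasaki and E. D. Stewart, arXiv:astro-ph/9507001.

[18] K. Inomata, M. Kawasaki, K. Mukaida, Y. Tada and T. T. Yanagida, arXiv:1701.02544.

[19] V. Atal, J. Garriga and A. Marcos-Caballero, arXiv:1905.13202.

[20] K. Kohri and T. Terada, arXiv:1804.08577.
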